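\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\operatorname{Op}}

\title{The Resolution Limit in Imaging High Contrast Targets\\ from Their Scattering Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many independent perturbations of the shape of a planar inclusion can be stably recovered from linearized far-field data when the contrast $\eps$ is large. For a real-analytic target of positive curvature, this number tends to infinity with $\eps$ if and only if the target is not of constant width. For constant width, it tends to infinity along explicit resonant values but stays bounded for most contrasts. For a disc of radius $R$ it is at most $(4+o(1))R\sqrt{\eps}$, and this bound is attained. It corresponds to the Abbe limit of the wavelength inside the target. For every smooth target the number is $O((\log\eps/\log\log\eps)^2)$ outside a set of contrasts of finite measure.
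\end{abstract}

\noindent{\bf Mathematics Subject Classification} (MSC\,2020): 35R30, 35P25, 78A46

\noindent{\bf Keywords}: inverse scattering, super-resolution, scattering coefficients, billiards, constant width

\section{Introduction}

The purpose of this paper is to determine how the resolution in far-field imaging of a penetrable target depends on its contrast. The experiments of \cite{Arhab} indicate that details much smaller than the operating wavelength become visible when the contrast is high. Two questions arise: whether raising the contrast always improves the resolution, and how large the improvement can be.

Ammari, Chow and Zou \cite{ACZ} approached this phenomenon through the shape derivative of the scattering coefficients of \cite{AKLL}. For a disc of radius $R$, their main theorem \cite[Theorem 4.5]{ACZ} expands this derivative in a series over resonant poles. Keeping the dominant terms, they argued that many singular values become large when the contrast is close to
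\begin{equation}\label{ACZvalues}
\Big(\frac{K\pi}{2R}-\frac{\pi}{4R}\Big)^2,\qquad K\in\mathbb{N}\ \text{large}.
\end{equation}
That analysis is confined to the disc and does not count the modes that are resolved. Later works treat the imaging of sources embedded in high contrast media \cite{AZ,ALZ} and the sensitivity near boundary points of high curvature \cite{ACL}. To our knowledge, the two questions above have remained open, even for the disc.

We work in the setting of \cite{ACZ}, with the wave number normalized to one. The total field solves
\begin{equation}\label{helm}
(\Delta+1+\eps\chi_D)u=0\quad\text{in }\mathbb{R}^2,
\end{equation}
where $\eps>0$ is the contrast and $D$ is the interior of a $\mathcal{C}^\infty$ simple closed curve. The difference between $u$ and the incident field satisfies the Sommerfeld radiation condition. We write $\kappa=\sqrt{1+\eps}$ for the interior wave number. As in \cite{KSZ}, we measure resolution by counting singular values: $\N(\eps,\tau)$ is the number of singular values of the shape derivative that are at least $\tau$. The threshold $\tau>0$ is arbitrary and fixed, and represents the ratio of the noise level to the size of the perturbation.

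The answer to the first question is geometric. We prove that $\N(\eps,\tau)\to\infty$ as $\eps\to\infty$, with no tuning of the contrast, whenever a set of positive measure of the billiard rays issued normally from $\p D$ never return normally (Theorem \ref{thm:nonreturn}). If $D$ has constant width $d$, then $\N\to\infty$ as $\cos(\kappa d)\to0$, but $\N$ is bounded for most contrasts (Theorem \ref{thm:width}). For the disc, this proves the prediction attached to \eqref{ACZvalues} and shows that the resolution does not grow for general contrasts. Every analytic target of positive curvature falls into exactly one of these two cases (Theorem \ref{thm:dich}).

We answer the second question for the disc. For every $R$ and $\tau$,
\begin{equation}\label{abbe}
\limsup_{\eps\to\infty}\frac{\N(\eps,\tau)}{4R\sqrt{\eps}}=1 .
\end{equation}
For all $R$ outside a set of Hausdorff dimension zero, we determine the peak values of $\N$ up to a bounded error, and we show that at the peaks every Fourier mode up to the cut-off is recovered with a Lipschitz constant independent of the contrast (Theorem \ref{thm:disc}). Such peaks are rare: for every $D$, only $O((\log\eps/\log\log\eps)^2)$ modes are resolved outside a set of contrasts of finite measure (Theorem \ref{thm:most}).

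Several of our tools come from other problems. The extremal contrasts for the disc are whispering gallery resonances \cite{PV,BDM}, essentially the quasi-resonances studied by Capdeboscq \cite{Cap}. Bounds that hold outside a small exceptional set of parameters appear in \cite{Cap,LSW}. Rays that leave a hypersurface normally and return normally govern the Kuznecov sum formula \cite{Zel,WX}. Semiclassical measures of boundary values were developed in \cite{GL,Miller}.

The plan of the paper is the following. Section \ref{sec2} relates $\N$ to the boundary values of the total fields and gives the upper bound for most contrasts. Section \ref{sec3} treats general shapes at high contrast. Section \ref{sec4} establishes the resolution limit for the disc, and section \ref{sec5} lists what remains open.

\section{The shape derivative and its resolving power}\label{sec2}

Let $v_m=J_m(r)e^{im\theta}$, and let $u_m$ be the total field with incident field $v_m$. The scattering coefficients are
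\[
W_{nm}(D,\eps)=\eps\int_D\overline{v_n}\,u_m\,dx,\qquad n,m\in\mathbb{Z}.
\]
Up to normalization they are the Fourier coefficients of the far-field pattern. By \cite[Theorem 3.3]{ACZ}, their derivative under the displacement $h\nu$ of $\p D$, where $\nu$ is the outward unit normal, is
\begin{equation}\label{defA}
(A_\eps h)_{nm}=(-1)^n\,\eps\int_{\p D}h\,u_{-n}\,u_m\,ds .
\end{equation}
The operator $A_\eps:L^2(\p D)\to\ell^2(\mathbb{Z}^2)$ is compact. We denote its singular values by $s_1\ge s_2\ge\cdots$.

\begin{Definition}
For $\tau>0$, the resolving power is $\N(\eps,\tau)=\#\{j:s_j(A_\eps)\ge\tau\}$. It is the largest dimension of a space of perturbations on which $\|A_\eps h\|\ge\tau\|h\|$.
\end{Definition}

Any space of dimension greater than $2N+1$ contains a nonzero function with no Fourier mode of order at most $N$. Hence $\N\to\infty$ means that arbitrarily fine perturbations become visible. Throughout, $c$ and $C$ are positive constants independent of $\eps$.

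\subsection{Reduction to the boundary}

Let $\Lambda$ be the exterior Dirichlet-to-Neumann map for radiating solutions of $(\Delta+1)w=0$. We use the following classical facts \cite{CK,Taylor}. The operator $\Lambda$ is pseudodifferential of order one with principal symbol $-|\xi|$. Thus $\Lambda+|D_s|$ is bounded on every $H^t(\p D)$, where $s$ is arc length and $D_s=-i\p_s$. It is symmetric for the bilinear pairing on $\p D$. Moreover $\Lambda=\Lambda_0+iB$, where $\Lambda_0$ is self-adjoint and $B\ge0$ is bounded on $L^2(\p D)$. Finally, the problem
\begin{equation}\label{bvp}
(\Delta+\kappa^2)u=0\ \text{ in }D,\qquad \p_\nu u-\Lambda u=f\ \text{ on }\p D
\end{equation}
has a unique solution $u=G_\kappa f\in H^1(D)$ for each $f\in L^2(\p D)$.

In $D$ we have $u_m=G_\kappa f_m$, where $f_m=\p_\nu v_m-\Lambda v_m$ does not depend on $\eps$. The inequality $|J_m(r)|\le(r/2)^{|m|}/|m|!$ and the recurrences for the derivatives of $v_m$ give
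\begin{equation}\label{fm}
\|f_m\|_{H^t(\p D)}\le C_t^{|m|+1}/|m|!\qquad\text{for every }t.
\end{equation}
The span of the $f_m$ is dense in $L^2(\p D)$. Indeed, suppose that $\int\varphi f_m=\int(\varphi\,\p_\nu v_m-v_m\Lambda\varphi)=0$ for all $m$. Then the radiating solution with boundary value $\varphi$ has zero far field, and $\varphi=0$ by Rellich's lemma.

For a finitely supported sequence $a$ with $\ell^2$ norm $|a|$, we write $Fa=\sum a_mf_m$ and $Ua=\sum a_mu_m|_{\p D}$. The next lemma passes from the fields to their products, and uses no information on where the fields concentrate.

\begin{Lemma}\label{lem:prod}
Let $V$ be a $j$-dimensional space of finitely supported sequences, and suppose that $\|Ua\|_{L^2(\p D)}\ge\gamma|a|$ on $V$ for some $\gamma>0$. Then
\[
s_j(A_\eps)\ge\frac{\eps\gamma^2}{6j\,|\p D|^{1/2}} .
\]
\end{Lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_j$ be an orthonormal basis of $UV$, and put $\rho=\sum|\phi_i|^2$, so that $\int\rho=j$. Let $\phi=\sum z_i\phi_i$, with $z$ uniformly distributed on the unit sphere of $\mathbb{C}^j$. At each point, the probability that $|\phi|^2<t\rho$ is at most $1-(1-t)^{j-1}\le jt$. Take $t=1/(4j^2)$. Then some $z$ satisfies $\int_{\{|\phi|^2<t\rho\}}\rho\le1/4$. The integral of $\rho$ over $\{\rho<1/(4|\p D|)\}$ is also at most $1/4$. Therefore
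\[
\int_Y\rho\,ds\le\frac12,\qquad\text{where } Y=\Big\{|\phi|^2<\frac1{16j^2|\p D|}\Big\}.
\]
Every $\psi\in UV$ satisfies $|\psi|^2\le\rho\|\psi\|^2$, so at least half of its mass lies outside $Y$. This gives $\|\phi\psi\|^2\ge\|\psi\|^2/(32j^2|\p D|)$.

Write $\phi=Ua$ with $a\in V$, so that $|a|\le1/\gamma$. For $a'\in V$, let $\mathbf{t}_{nm}$ be the complex conjugate of $(-1)^na_{-n}a'_m$. These arrays form a $j$-dimensional space, and $\|\mathbf t\|=|a||a'|$. By \eqref{defA},
\[
\|A_\eps^*\mathbf t\|=\eps\|\phi\,Ua'\|\ge\frac{\eps\gamma|a'|}{6j|\p D|^{1/2}}\ge\frac{\eps\gamma^2\|\mathbf t\|}{6j|\p D|^{1/2}} .
\]
The min-max principle finishes the proof.
\end{proof}

We shall apply this through the following criterion.

\begin{Lemma}\label{lem:crit}
Let $\eps_i\to\infty$, and let $\mathcal T$ be a bounded operator of infinite rank on $L^2(\p D)$. Suppose that $\mathcal Tf=0$ whenever, along a subsequence, smooth functions $f^{(i)}$ converge to $f$ in $L^2(\p D)$ while $\kappa_i\|G_{\kappa_i}f^{(i)}\|_{L^2(\p D)}$ stays bounded. Then $\N(\eps_i,\tau)\to\infty$ for every $\tau$.
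\end{Lemma}

\begin{proof}
Fix $j$. Since $F$ has dense range, there is a $j$-dimensional space $V$ on which $\mathcal TF$ is injective. Let $\gamma_i$ be the minimum of $\|Ua\|$ over the unit sphere of $V$ at contrast $\eps_i$. If $\kappa_i\gamma_i$ had a bounded subsequence, a limit point $a$ of the minimizers would satisfy $|a|=1$ and $\mathcal TFa=0$. Hence $\kappa_i\gamma_i\to\infty$, and Lemma \ref{lem:prod} gives $s_j(A_{\eps_i})\to\infty$.
\end{proof}

\subsection{An upper bound for most contrasts}

Suppose that $\|u_m\|_{L^4(\p D)}\le\Theta\,C^{|m|}/|m|!$ for all $m$. Then the rows of \eqref{defA} with $\max(|n|,|m|)>N$ form an operator of Hilbert--Schmidt norm at most $\eps\Theta^2C_1^{N+1}/N!$, where $C_1$ depends only on $C$. The other rows have rank at most $(2N+1)^2$. Consequently,
\begin{equation}\label{trunc}
\N(\eps,\tau)\le(2N+1)^2\qquad\text{whenever}\qquad\eps\Theta^2C_1^{N+1}/N!<\tau .
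\end{equation}
It remains to bound $G_\kappa$.

\begin{Lemma}\label{lem:res}
There is a set $\Sigma_D\subset(0,\infty)$ of finite Lebesgue measure such that
\[
\|G_\kappa f\|_{H^1(D)}\le C\kappa^{12}\|f\|_{L^2(\p D)}\qquad\text{for }\eps\notin\Sigma_D .
\]
\end{Lemma}

\begin{proof}
Consider the form $Q(u)=\int_D|\nabla u|^2-\int_{\p D}\bar u\,\Lambda_0u$. We have $-\Lambda_0\ge-C$. By the trace inequality, $Q(u)+C_0\|u\|_{L^2(D)}^2$ is therefore equivalent to $\|u\|^2_{H^1(D)}$ for large $C_0$. Comparison with the Neumann Laplacian shows that the eigenvalues of $Q$ satisfy $\lambda_j\ge cj-C$. Hence
\[
\Sigma_D=\{\eps:\ |\kappa^2-\lambda_j|<\kappa^{-4}\text{ for some }j\}
\]
has finite measure. For $\eps\notin\Sigma_D$ we have $(\lambda_j+C_0)/|\lambda_j-\kappa^2|\le C\kappa^6$ for all $j$.

The function $u=G_\kappa f$ satisfies $\p_\nu u-\Lambda_0u=f+iBu$. Expansion in the eigenfunctions of $Q$ gives
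\[
\|u\|_{H^1(D)}\le C\kappa^6\big(\|f\|+\|Bu\|\big),
\]
where unlabelled norms are those of $L^2(\p D)$. Since $\int_{\p D}\bar u\,\p_\nu u$ is real, $\langle Bu,u\rangle\le\|f\|\|u\|$. Thus $\|Bu\|^2\le C\|f\|\|u\|_{H^1(D)}$. Substituting this and absorbing the last factor proves the lemma.
\end{proof}

By \eqref{fm} and the embedding $H^{1/2}(\p D)\subset L^4(\p D)$, we may take $\Theta=C\kappa^{12}$ in \eqref{trunc}. Stirling's formula then yields the following theorem.

\begin{Theorem}\label{thm:most}
For every $D$ and $\tau$, and for all large $\eps$ outside the set $\Sigma_D$ of finite measure,
\[
\N(\eps,\tau)\le C\Big(\frac{\log\eps}{\log\log\eps}\Big)^2 .
\]
\end{Theorem}

\section{Sensitivity analysis at high contrast for general shapes}\label{sec3}

At high contrast, the incident field launches waves into $D$ along the normals, and these waves are totally reflected at every oblique impact. We now make this picture precise.

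Let $x(s)$ parametrize $\p D$ by arc length, and set
\[
\mathcal P=\p D\times(-1,1),\qquad Z=\{\xi=0\}\subset\mathcal P,\qquad\zeta(\xi)=\sqrt{1-\xi^2}.
\]
To $(s,\xi)\in\mathcal P$ we associate the ray from $x(s)$ with direction $\xi x'(s)-\zeta\nu$. Let $\mathcal P'$ be the open set where this ray next meets $\p D$ transversally. The billiard map $\beta:\mathcal P'\to\mathcal P$ gives the point of impact and the tangential component of the direction there. It is a diffeomorphism onto its image, and the reflection $\xi\mapsto-\xi$ conjugates it to its inverse. We identify $\p D$ with $Z$.

\begin{Definition}
The non-returning set $\mathcal E\subset\p D$ consists of the points $s$ for which all the iterates $\beta^n(s,0)$, $n\ge1$, are defined, none of them lies in $Z$, and the trajectory has infinite length.
\end{Definition}

\subsection{Domains with non-returning normal rays}

Put $\hbar=1/\kappa$. We use two standard facts of semiclassical analysis \cite[Chapters 5, 10 and 11]{Zworski}.

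First, a bounded sequence $\varphi$ in $L^2(\p D)$ has, along a subsequence, a semiclassical measure. This is a finite positive measure $\mu$ on $T^*\p D$ such that $\|\Op(b)\varphi\|^2\to\int|b|^2d\mu$ for all $b\in\mathcal C_c^\infty$. A fixed function $f$ has the measure $|f|^2ds\otimes\delta_{\xi=0}$. If $\Psi$ is bounded and continuous, then $\Psi(\hbar D_s)\varphi$ has the measure $|\Psi(\xi)|^2\mu$.

Second, let $T$ have the kernel $(2\pi\hbar)^{-1/2}e^{i\Phi(\theta,s)/\hbar}$, cut off near a point where $\p_\theta\p_s\Phi\neq0$. Let $\ell$ be the local diffeomorphism $(s,-\p_s\Phi)\mapsto(\theta,\p_\theta\Phi)$, and let $b$ be supported close to the image of that point. Then Egorov's theorem gives
\begin{equation}\label{egorov}
\|\Op(b)Tg\|^2=\big\|\Op\big(|\p_\theta\p_s\Phi|^{-1/2}\,b\circ\ell\big)g\big\|^2+O(\hbar)\|g\|^2 .
\end{equation}
Multiplying the kernel of $T$ by a smooth amplitude amounts, up to $O(\hbar)$, to composing on the right with the pseudodifferential operator whose symbol is that amplitude, written in terms of $(s,\xi)$. Frequencies away from the support of $b\circ\ell$ contribute $O(\hbar^\infty)$.

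Now let $\kappa\to\infty$ along a sequence, let $f^{(\kappa)}\to f$ in $L^2(\p D)$, and put $w=\kappa G_\kappa f^{(\kappa)}$. We assume that $\varphi=w|_{\p D}$ is bounded in $L^2(\p D)$, and we shall show that $f=0$ on $\mathcal E$. By \eqref{bvp},
\begin{equation}\label{psi}
\psi:=\hbar\,\p_\nu w=f-|\hbar D_s|\varphi+o_{L^2}(1).
\end{equation}
Let $\Psi_\pm(\xi)=-|\xi|\pm i\zeta(\xi)$ for $|\xi|\le1$, and $\Psi_\pm(\xi)=-1$ otherwise. Define
\[
g_\pm=f+\Psi_\pm(\hbar D_s)\varphi .
\]
On compact sets of frequencies in $(-1,1)$, the function $g_\pm$ agrees with $\psi\pm i\zeta(\hbar D_s)\varphi$ up to $o(1)$. Thus $g_+$ is the wave arriving at the boundary and $g_-$ is the wave leaving it.

Passing to a subsequence, let $\mu$ and $\mu_\pm$ be the measures of $\varphi$ and $g_\pm$. Since $|\Psi_\pm|=1$, and the measure of $f$ is carried by $Z$,
\begin{equation}\label{reflect}
\mu_+=\mu_-=\mu\qquad\text{on }\mathcal P\setminus Z .
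\end{equation}
Also $2f=g_++g_-+2\min(|\hbar D_s|,1)\varphi$, and the measure of the last term gives no mass to $Z$. By the triangle inequality,
\begin{equation}\label{source}
4|f|^2\,ds\le3(\mu_++\mu_-)\qquad\text{on }Z .
\end{equation}
The next lemma expresses conservation of flux along chords; compare \cite{GL,Miller}.

\begin{Lemma}\label{lem:flux}
The measures $\lambda_\pm=\mu_\pm/\zeta$ satisfy $\lambda_+(\beta Y)=\lambda_-(Y)$ for every Borel set $Y\subset\mathcal P'$.
\end{Lemma}

\begin{proof}
The statement is local. Fix a point of $\mathcal P'$, with chord $[x_-,x_+]$ lying on the oriented line $L$. Write $\omega(\theta)=(\cos\theta,\sin\theta)$. We identify $(\theta,\eta)\in T^*\mathbb S^1$ with the line $\{x:x\cdot\omega'(\theta)=-\eta\}$, oriented by $\omega(\theta)$. If $b$ is supported close enough to $L$, then $\Op(b)$, acting in $\theta$, sends $e^{-ix\cdot\omega/\hbar}$ times any smooth amplitude to $O(\hbar^\infty)$. This holds uniformly, with all derivatives, for $x$ in a given compact set disjoint from $L$.

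Choose $\chi\in\mathcal C_c^\infty(\mathbb R^2)$ equal to one near the chord, such that $\operatorname{supp}\chi\cap\overline D\cap L$ is the chord. Green's identity for $w$ and $\chi e^{-ix\cdot\omega/\hbar}$ gives
\[
\int_{\p D}\chi\,e^{-ix\cdot\omega/\hbar}\big(\psi+i(\nu\cdot\omega)\varphi\big)\,ds=r(\theta),
\]
where $r$ consists of integrals over the set $\operatorname{supp}\nabla\chi\cap\overline D$, which is disjoint from $L$. The function $\psi$ is bounded in $H^{-1}(\p D)$. By Green's representation formula, $\|w\|_{L^2(D)}$ is then bounded by a power of $1/\hbar$. Hence $\Op(b)r=O(\hbar^\infty)$. For the same reason, only small arcs around $x_\pm$ contribute on the left after $\Op(b)$ is applied.

On these arcs the phase $\Phi=-x(s)\cdot\omega(\theta)$ satisfies
\[
\xi=-\p_s\Phi=x'(s)\cdot\omega,\qquad\nu\cdot\omega=\pm\zeta(\xi),\qquad|\p_\theta\p_s\Phi|=\zeta(\xi).
\]
Let $T_\pm$ and $\ell_\pm$ be the corresponding operators and maps. Then $\ell_\pm(s,\xi)$ is the line through $x(s)$ with direction $\xi x'(s)\pm\zeta\nu$, so that $\ell_+\circ\beta=\ell_-$. Replacing the amplitude $\nu\cdot\omega$ by $\pm\zeta(\hbar D_s)$ and using \eqref{psi}, we obtain
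\[
\Op(b)T_+g_++\Op(b)T_-g_-=o_{L^2}(1).
\]
By \eqref{egorov}, $\int|b\circ\ell_+|^2d\lambda_+=\int|b\circ\ell_-|^2d\lambda_-$ for all such $b$. This proves the lemma.
\end{proof}

For $n\ge1$, the sets $\beta^n\mathcal E$ avoid $Z$. They are pairwise disjoint, since an intersection would produce a return of a point of $\mathcal E$ to $Z$. Applying Lemma \ref{lem:flux} and \eqref{reflect} alternately gives $\lambda_+(\beta^nY)=\mu_-(Y)$ for every Borel set $Y\subset\mathcal E$. Therefore
\begin{equation}\label{mass}
\infty>\sum_{n\ge1}\mu(\beta^n\mathcal E)=\int_{\mathcal E}\sum_{n\ge1}\zeta\circ\beta^n\,d\mu_- .
\end{equation}

The series under the integral diverges at every point of $\mathcal E$. Indeed, a reflection changes the unit direction by a vector of length $2\zeta$. If the series converged, the direction would have a limit $\omega_\infty$, and $x\cdot\omega_\infty$ would eventually increase at a rate of at least $1/2$ along the trajectory. This is impossible for a trajectory of infinite length in a bounded set.

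Thus \eqref{mass} forces $\mu_-(\mathcal E)=0$. The same argument with $\beta^{-1}$ gives $\mu_+(\mathcal E)=0$. By \eqref{source}, $f=0$ almost everywhere on $\mathcal E$. If $\mathcal E$ has positive measure, Lemma \ref{lem:crit} applies to every sequence of contrasts, with $\mathcal T$ the multiplication by $\chi_{\mathcal E}$. We have proved the following result, in which convexity is not assumed.

\begin{Theorem}\label{thm:nonreturn}
If the non-returning set of $D$ has positive measure, then
\[
\lim_{\eps\to\infty}\N(\eps,\tau)=\infty\qquad\text{for every }\tau>0 .
\]
\end{Theorem}

\subsection{Domains of constant width}

Let $\p D$ have positive curvature, and let $q$ be the support function of $D$. The boundary point with normal $\omega(\theta)$ is $x(\theta)=q\,\omega+q'\omega'$. The radius of curvature is $\varrho=q+q''>0$, and $ds=\varrho\,d\theta$. In this subsection we assume that the width $q(\theta)+q(\theta+\pi)$ is a constant $d$. Then $x(\theta+\pi)=x(\theta)-d\,\omega(\theta)$ and $\varrho(\theta)+\varrho(\theta+\pi)=d$. Every normal ray returns at its first impact.

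For a smooth periodic function $g$, consider the exact solution of $(\Delta+\kappa^2)w=0$ given by
\[
w_g(x)=e^{i\pi/4}\sqrt{\frac{\kappa}{2\pi}}\int_0^{2\pi}e^{i\kappa\phi}\,g(\alpha)\,d\alpha,\qquad\phi=x\cdot\omega(\alpha)-q(\alpha).
\]
We have $\p_\alpha\phi=(x-x(\alpha))\cdot\omega'(\alpha)$ and $\p_\alpha^2\phi=-\phi-\varrho(\alpha)$. So $\alpha$ is critical exactly when $x$ lies on the normal line at $x(\alpha)$. For $x=x(\theta)$ there are two critical points:
\[
\alpha=\theta:\ \ \phi=0,\ \ \p_\alpha^2\phi=-\varrho(\theta);\qquad\quad\alpha=\theta+\pi:\ \ \phi=-d,\ \ \p_\alpha^2\phi=\varrho(\theta).
\]
Put $z=ie^{-i\kappa d}$ and $\mathcal Ig(\theta)=g(\theta+\pi)$. Note that $|1-z^2|=2|\cos\kappa d|$. The method of stationary phase gives, on $\p D$,
\begin{equation}\label{sp}
w_g=\varrho^{-1/2}(1+z\mathcal I)g+O(\kappa^{-1}),\qquad
\kappa^{-1}\p_\nu w_g=i\varrho^{-1/2}(1-z\mathcal I)g+O(\kappa^{-1}).
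\end{equation}
The critical values do not depend on $\theta$, so these expansions may be differentiated. Precisely, for each $t$ there is a $t'$ such that the remainders are at most $C_t\kappa^{-1}\|g\|_{H^{t'}}$ in $H^t$.

We first consider a sequence of contrasts with $\cos\kappa d\to0$. Splitting it in two, we may assume that $z\to z_0\in\{1,-1\}$. Suppose that $f^{(\kappa)}\to f$ and that $u=G_\kappa f^{(\kappa)}$ is $O(1/\kappa)$ in $L^2(\p D)$. For a smooth $g$ with $\mathcal Ig=z_0g$, Green's identity reads
\[
\int_{\p D}w_g\,(f^{(\kappa)}+\Lambda u)\,ds=\int_{\p D}(\kappa u)\,(\kappa^{-1}\p_\nu w_g)\,ds .
\]
By \eqref{sp}, the right side tends to zero. Since $\Lambda u\to0$ in $H^{-1}$, the left side tends to $2\int g\,\varrho^{1/2}f\,d\theta$. Hence $(1+z_0\mathcal I)(\varrho^{1/2}f)=0$. This operator has infinite rank, so Lemma \ref{lem:crit} gives $\N\to\infty$.

We next suppose that $|\cos\kappa d|\ge\delta>0$ and $\eps\notin\Sigma_D$. Then $(1-z\mathcal I)^{-1}=(1+z\mathcal I)/(1-z^2)$ is uniformly bounded on every Sobolev space. Define
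\[
\mathcal Rf=\kappa^{-1}w_g\quad\text{with}\quad g=-i(1-z\mathcal I)^{-1}(\varrho^{1/2}f),\qquad\mathcal Sf=f-(\p_\nu-\Lambda)\mathcal Rf .
\]
By \eqref{sp}, for each $t$ there is a $t'$ such that $\mathcal Sf$ and the trace of $\mathcal Rf$ are at most $C\kappa^{-1}\|f\|_{H^{t'}}$ in $H^t(\p D)$. Uniqueness in \eqref{bvp} gives $G_\kappa=\mathcal R+G_\kappa\mathcal S$. Iterating,
\[
G_\kappa f=\sum_{i=0}^{12}\mathcal R\mathcal S^if+G_\kappa\mathcal S^{13}f .
\]
Lemma \ref{lem:res} now shows that $\|G_\kappa f\|_{H^{1/2}(\p D)}\le C\kappa^{-1}\|f\|_{H^t}$ for some fixed $t$. By \eqref{fm}, we may take $\Theta=C/\kappa$ in \eqref{trunc}, and so $N$ can be chosen independently of $\eps$.

The two cases are collected in the following theorem.

\begin{Theorem}\label{thm:width}
Let $D$ have positive curvature and constant width $d$, and let $\tau>0$.
\begin{enumerate}
\item $\N(\eps,\tau)\to\infty$ along every sequence $\eps\to\infty$ such that $\cos(\kappa d)\to0$.
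\item For each $\delta\in(0,1)$, $\N(\eps,\tau)$ is bounded on the set $\{\eps\notin\Sigma_D:|\cos(\kappa d)|\ge\delta\}$. This set has density $1-\frac2\pi\arcsin\delta$ in $(0,\infty)$.
\end{enumerate}
\end{Theorem}

For the disc $d=2R$, and the values \eqref{ACZvalues} satisfy $\cos(\kappa d)\to0$ as $K\to\infty$.

\subsection{The case of an analytic convex domain}

Let $\p D$ be real-analytic with positive curvature. Then $\beta$ is defined and analytic on all of $\mathcal P$. By Halpern's theorem \cite{Halpern}, every trajectory in a $\mathcal C^3$ table of positive curvature has infinite length. Write $\beta^n(s,0)=(s_n(s),\xi_n(s))$. If no $\xi_n$ vanishes identically, then the complement of $\mathcal E$ is countable, and Theorem \ref{thm:nonreturn} applies.

Suppose instead that $\xi_n\equiv0$ for some $n\ge1$. Let $L_n(s)$ be the total length of the first $n$ chords. The first variation formula gives $L_n'=\xi_ns_n'=0$, so $L_n$ is constant. At a critical point $\theta$ of the width, the chord $[x(\theta),x(\theta+\pi)]$ is normal at both ends and its length is the width. The normal ray bounces back and forth along this chord, so there $L_n$ equals $n$ times the width. The maximal and minimal widths are therefore equal, and Theorem \ref{thm:width} applies. This gives a complete classification.

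\begin{Theorem}\label{thm:dich}
Let $\p D$ be real-analytic with positive curvature, and let $\tau>0$. Then $\limsup_{\eps\to\infty}\N(\eps,\tau)=\infty$. Moreover,
\[
\lim_{\eps\to\infty}\N(\eps,\tau)=\infty\quad\Longleftrightarrow\quad D\text{ is not of constant width}.
\]
\end{Theorem}

In particular, the resolving power tends to infinity for every non-circular ellipse, but not for the disc.

\section{The resolution limit over a circular domain}\label{sec4}

In this section $D=B(0,R)$ and $X=\kappa R$. Constants may depend on $R$. The facts on Bessel functions that we quote are in \cite{AS,Watson}.

\subsection{A closed form for the singular values}

Write $H_m=H_m^{(1)}$. For $m\ge0$, define
\[
M_m=|H_m(R)|,\qquad y_m(X)=\frac{XJ_{m-1}(X)}{J_m(X)},\qquad z_m=\frac{RH_{m-1}(R)}{H_m(R)},\qquad t_m=\operatorname{Re}z_m .
\]
On $\p D$ we have $u_m=b_me^{im\theta}$, with $|b_{-m}|=|b_m|$. The Wronskian of $J_m$ and $H_m$ gives $f_m=-2ie^{im\theta}/(\pi RH_m(R))$ and $\operatorname{Im}z_m=2/(\pi M_m^2)$. The boundary condition in \eqref{bvp} becomes $R^{-1}(y_m-z_m)b_me^{im\theta}=f_m$. Hence
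\begin{equation}\label{bm}
|b_m|=\frac{2}{\pi M_m|y_m-z_m|}\le M_m,\qquad\text{with equality exactly when }y_m=t_m .
\end{equation}
At the zeros of $J_m$ we have $y_m=\infty$ and $b_m=0$.

By \eqref{defA}, the modes $e^{il\theta}$ are singular vectors of $A_\eps$. The corresponding singular values $\sigma_l=\sigma_{-l}$ are given by
\begin{equation}\label{sigma}
\sigma_l^2=2\pi R\,\eps^2\sum_{m+n=l}|b_m|^2|b_n|^2 .
\end{equation}

The recurrence and the differential equation of the Bessel functions give
\begin{equation}\label{ricc}
y_{m-1}=2(m-1)-\frac{X^2}{y_m},\qquad Xy_m'=-y_m^2+2my_m-X^2 .
\end{equation}
The same identities hold for $z_m$ as a function of $R$. The large-order asymptotics of $H_m$ give $M_{m+1}/M_m\sim2m/R$. Thus $z_m=O(1/m)$, and then \eqref{ricc} yields
\begin{equation}\label{zm}
z_m=\frac{R^2}{2m}+O(m^{-2}),\qquad R\,\frac{dz_m}{dR}=z_m(2+z_{m-1}-z_m)=\frac{R^2}{m}+O(m^{-2}),
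\end{equation}
uniformly for $R$ in compact subsets of $(0,\infty)$. Also $M_{m+1}\ge c(m+1)M_m$ for all $m\ge0$. Since $n!/m!\ge(n/e)^{n-m}$, there is a $c_0>0$ such that
\begin{equation}\label{growth}
M_n\ge(c_0n)^{n-m}M_m\qquad\text{for }0\le m\le n,\ n\ge1 .
\end{equation}

Let $j_m$ be the first positive zero of $J_m$. It increases with $m$ and satisfies
\[
j_m=m+\mathsf a\,m^{1/3}+O(m^{-1/3}),\qquad\mathsf a=1.8557\ldots
\]
On $(0,j_m)$ the function $y_m$ decreases from $2m$ to $-\infty$, and it vanishes at $j_{m-1}$. For large $m$, \eqref{ricc} therefore gives
\begin{equation}\label{nonres}
y_m(X)\ge y_m(j_{m-2})=\frac{j_{m-2}^2}{2(m-1)}\ge\frac m4\qquad\text{for }X\le j_{m-2}.
\end{equation}

\subsection{The cut-off at an arbitrary contrast}

Let $X$ be large, and define
\[
P=\max\{m:j_{m-2}<X\}=X-\mathsf aX^{1/3}+O(1),\qquad\delta=\frac1{c_0P}.
\]
For $n>P$, \eqref{nonres} gives $|y_n-z_n|\ge1$. By \eqref{bm} and \eqref{growth},
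\[
|b_n|\le M_n^{-1}\le M_P^{-1}\delta^{\,n-P}\quad\text{for }n>P,\qquad\quad|b_m|\le M_P\quad\text{for all }m\in\mathbb Z .
\]
Let $l=2P+k$ with $k\ge1$, and consider the terms of \eqref{sigma} with $n\ge m$. If $m\le P$, then $n-P\ge k$ and $|b_mb_n|\le\delta^{n-P}$. There are at most $k$ terms with $m>P$, and each of them has $|b_mb_n|\le\delta^k$. The sum in \eqref{sigma} is thus at most $2(k+2)\delta^{2k}$. Since $\eps\le CP^2$,
\begin{equation}\label{cutoff}
\sigma_l\le C\,(C/P)^{|l|-2P-2}\qquad\text{for }|l|\ge2P+3 .
\end{equation}
In particular, $\N(\eps,\tau)\le4P+5$ for all large $\eps$.

\subsection{Behavior at the whispering gallery resonances}

For large $p$ we have $0<t_p<p/4$. By \eqref{nonres}, there is a unique $X_p\in(j_{p-2},j_{p-1})$ with $y_p(X_p)=t_p$. We define
\begin{equation}\label{epsp}
\eps_p=X_p^2/R^2-1 .
\end{equation}
At this contrast $P=p$ and $|b_p|=M_p$. Also $X_p=p+\mathsf ap^{1/3}+O(1)$, so that $p<X_p<2p$. Note that the resonance lies near a zero of $J_{p-1}$, whereas \cite[Section 4.2]{ACZ} places the poles near the zeros of $J_p$, at which $b_p$ vanishes. We do not use the eigenvalue asymptotics of that paper.

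Keep only the term with indices $(p,\pm m)$ in \eqref{sigma}. By \eqref{bm} and \eqref{growth},
\begin{equation}\label{lower}
\sigma_{p\pm m}\ge\frac{c\,p^2\,(c_0p)^{p-m}}{1+|y_m(X_p)|},\qquad0\le m\le p .
\end{equation}
Thus a single resonant mode amplifies all the orders $|l|\le2p$, unless $X_p$ is extremely close to a zero of some $J_m$. We control these coincidences in two ways. The first works for every radius, and follows the pattern of Jarn\'ik's count of lattice points on convex curves \cite{Jarnik}.

\begin{Lemma}\label{lem:few}
For every $R$, at the contrast $\eps_p$, all but $O(p^{2/3})$ of the orders $|l|\le2p$ satisfy $\sigma_l\ge p^2$.
\end{Lemma}

\begin{proof}
Let $X=X_p$, $K=\lceil p^{1/3}\rceil$ and $T=3(3X)^K$. All Bessel functions in this proof are evaluated at $X$. Call $m\in\{0,\dots,p\}$ bad if $|y_m|>T$, that is, if $|J_m|<(X/T)|J_{m-1}|$. If $m$ is not bad and $p-m\ge2K$, then \eqref{lower} gives $\sigma_{p\pm m}\ge p^2$ for large $p$. It suffices to count the bad indices.

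Iterating the three-term recurrence gives
\[
J_{m+k}=\mathcal L_k(m)\,J_m-\mathcal L_{k-1}(m+1)\,J_{m-1}.
\]
Here the Lommel polynomial $\mathcal L_k$ has degree $k$ in its argument and leading coefficient $(2/X)^k$. Suppose that $m$ and $m+k$ are both bad, where $1\le k\le K$. The recurrence coefficients $2n/X$ with $0\le n\le p$ are at most $2$. Hence $|\mathcal L_k(m)|\le3^k$ and $|J_{m+k-1}|\le3^{k-1}|J_{m-1}|$. It follows that
\[
|\mathcal L_{k-1}(m+1)|\le2\cdot3^kX/T<X^{-(k-1)} .
\]
So $m+1$ is at distance less than $1/2$ from one of the $k-1$ roots of $\mathcal L_{k-1}$. For a given $k$, this leaves at most $k-1$ values of $m$.

Among the gaps between consecutive bad indices, at most $K^2$ therefore have length at most $K$. At most $p/K$ gaps are longer. The number of bad indices is thus $O(p^{2/3})$.
\end{proof}

The second way removes all coincidences, at the price of a very small set of radii.

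\begin{Lemma}\label{lem:none}
Let $R$ lie outside a certain set of Hausdorff dimension zero. For all large $p$, at the contrast $\eps_p$, we have $\sigma_l\ge c$ for $|l|\in\{1,2p-1\}$, and $\sigma_l\ge cp^2$ for all other $|l|\le2p$.
\end{Lemma}

\begin{proof}
We begin with the indices $m$ close to $p$. At $X_p$, the equation $y_p=t_p$, together with \eqref{zm} and \eqref{ricc}, gives
\[
y_p\to0,\qquad y_{p-1}\sim-2p^3/R^2,\qquad y_{p-k}/p\to k/(k-1)\quad\text{for each fixed }k\ge2 .
\]
The last limit follows by induction on $k$. By \eqref{lower}, the claimed bounds hold for $l=p\pm m$ whenever $p-m$ is bounded. By \eqref{lower} again, it remains to find $K=K(R)$ such that
\begin{equation}\label{dioph}
|y_m(X_p)|\le p^K\qquad\text{for all }0\le m\le p\text{ and all large }p .
\end{equation}

Fix a compact interval $I\subset(0,\infty)$ of radii and an integer $K\ge4$. By \eqref{ricc}, $v=1/y_m$ satisfies $Xv'=1-2mv+X^2v^2$. The right side is at least $1/2$ when $|v|\le p^{-K}$ and $m\le p$. So if $|y_m(X_p)|>p^K$, then $X_p$ is within $6p^{1-K}$ of a zero of $J_m$. The functions $J_0,\dots,J_p$ have $O(p^2)$ zeros in $(0,3p)$ altogether.

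On the other hand, \eqref{ricc} gives $y_p'(X_p)\sim-p$, and \eqref{zm} gives $dt_p/dR\sim R/p$. Hence $dX_p/dR\sim-R/p^2$, uniformly on $I$. The radii in $I$ for which \eqref{dioph} fails at a given $p$ are therefore covered by $O(p^2)$ intervals of length $O(p^{3-K})$.

The series $\sum_pp^{2}p^{(3-K)\alpha}$ converges for $\alpha>3/(K-3)$. So the radii in $I$ for which \eqref{dioph} fails for infinitely many $p$ form a set of dimension at most $3/(K-3)$. Intersecting these sets over $K$, and taking the union over countably many $I$, gives a set of dimension zero.
\end{proof}

\subsection{The extent of super-resolution}

Combining \eqref{cutoff} with Lemmas \ref{lem:few} and \ref{lem:none}, we obtain the resolution limit of the disc.

\begin{Theorem}\label{thm:disc}
Let $D=B(0,R)$ and $\tau>0$, and let $\eps_p$ be given by \eqref{epsp}.
\begin{enumerate}
\item For every $R$ and all large $\eps$,
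\[
\N(\eps,\tau)\le4\kappa R-4\mathsf a(\kappa R)^{1/3}+C .
\]
\item For every $R$, at the contrasts $\eps=\eps_p$,
\[
\N(\eps,\tau)=4\kappa R+O(\kappa^{2/3}).
\]
In particular, \eqref{abbe} holds.
\item For every $R$ outside a set of Hausdorff dimension zero and all large $p$,
\[
4p-3\le\N(\eps_p,\tau)\le4p+5 .
\]
Thus the bound in the first part is attained up to a bounded error. Moreover,
\[
\|h\|_{L^2(\p D)}\le C\,\|A_{\eps_p}h\|_{\ell^2}
\]
for every trigonometric polynomial $h$ of degree at most $2p$, with $C$ independent of $p$.
\end{enumerate}
\end{Theorem}

A mode of order $2p\sim2\kappa R$ has period asymptotic to $\pi/\kappa$ along the boundary, which is half the interior wavelength. At the contrasts $\eps_p$, far-field data therefore reach the Abbe limit of the material of the target. By \eqref{cutoff}, no contrast does better. By Theorem \ref{thm:most}, all large $\eps_p$ belong to the set $\Sigma_D$ of finite measure, so this resolution requires precise tuning.

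\section{Concluding remarks}\label{sec5}

We have shown that, among analytic targets of positive curvature, the resolving power grows without bound with the contrast precisely when the width is not constant. We have also found the largest resolving power of a disc as a function of the contrast.

As in \cite{ACZ}, all the results concern the linearized problem, and we do not claim that the linearization is uniformly accurate as $\eps\to\infty$. Three further questions are left open. The proof of Theorem \ref{thm:nonreturn} gives no rate of growth, and we do not know whether the bound of Theorem \ref{thm:most} is attained by some target. We have not treated the non-convex or non-analytic targets whose non-returning set is null, apart from those of constant width. Finally, we do not know the analogue of \eqref{abbe} for non-circular targets.

\end{document}
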